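\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\de}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wmax}{\omega_{\rm max}}

\begin{document}

\title{Exact correlation functions and optimal emission bounds\\ in superfluids with a smooth sonic horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-point functions of a superfluid with a modulated sound speed obey Dyson-like equations, for which a double expansion in momenta and in the modulation has been proposed. We solve these equations in closed form for a hyperbolic-tangent modulation of any height and width. The solution gives the density correlations and the Hawking spectrum at all frequencies, with full dispersion. It also shows that the expansion in the modulation diverges in the frequency range where the horizon radiates. We then prove that this solution is extremal. At fixed asymptotic sound speeds, no monotonic horizon creates more pairs than the sharp step, at any frequency. If the profile is smoothed by a ${\rm sech}^2$ kernel of given width, the maximum is attained by the hyperbolic tangent of that width. These results hold for relativistic superfluids and for the Bogoliubov theory of atomic condensates.
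\end{abstract}

\noindent{\bf Keywords.} Effective field theory, Correlation functions, Inhomogeneous superfluids, Analogue Hawking radiation.

\section{Introduction}
\label{sec:intro}

Much of what can be measured in a superfluid is contained in the two-point functions of its density and phase. This is especially true when the flow passes from subsonic to supersonic. The resulting acoustic horizon emits pairs of phonons~\cite{Unruh}, and the pairs correlate the density on its two sides~\cite{Balbinot2008,Carusotto2008}. This signal has been observed in atomic condensates~\cite{Steinhauer,deNova}.

Biondi, Chiofalo, Mannarelli and Trabucco~\cite{BCMT} have formulated the calculation of these functions in a covariant language, suited to both cold atoms and compact stars. They obtain coupled Dyson-like equations for the radial and phonon propagators. For an inhomogeneous background they expand in momenta and in the strength $\epsilon$ of the modulation, give the first order in $\epsilon$, and propose to apply the expansion to a sonic horizon.

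Other analytic treatments of a horizon in a condensate rely on some limit. Dispersion can be kept exactly for sharp steps and point-like obstacles~\cite{Recati,Larre}, and for two consecutive steps~\cite{Penalver}. Smooth profiles have been treated without dispersion~\cite{Fabbri}, or with dispersion in the limit of zero frequency~\cite{CWKdV,CWBdG}. The intermediate regime has been studied numerically~\cite{Macher,Finazzi}; see~\cite{DelPorro} for a recent analytic approximation in dispersive models. Exact dispersive solutions are known for a scalar field in a linear flow~\cite{Busch,Philbin}. The closest work to ours is that of Trevisan, Belgiorno and Cacciatori~\cite{Trevisan} on a dielectric with a hyperbolic-tangent profile. They find ${}_4F_3$ mode functions, with connection coefficients that are products of Gamma functions.

In this work we obtain three results for the theory of Ref.~\cite{BCMT}. First, for a hyperbolic-tangent profile we sum both expansions to all orders, Eq.~\eqref{eq:main}, and deduce the correlation functions and the emission spectrum. The tool is the factorization that Cherskii introduced for integral equations of ``smooth transition''~\cite{Cherskii}. Second, we show that the series in $\epsilon$ for this profile diverges at the frequencies of Hawking emission, so that the resummation is necessary. Third, we prove that the solvable profile gives the optimal upper bound on pair production for a whole class of profiles, Eq.~\eqref{eq:bounds}. At zero width this is the class of monotonic horizons. For second-order equations of Schr\"odinger type, it is known that a step scatters more than any monotonic potential~\cite{Visser}. A dispersive horizon involves a fourth-order problem with an evanescent wave and three channels, one of negative norm, and we are not aware of an earlier bound for it.

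We set up the model in Sec.~\ref{sec:eft}. In Sec.~\ref{sec:dyson} we solve the Dyson-like equations and discuss the perturbative series. Correlation functions and spectra are computed in Sec.~\ref{sec:corr}, and the bounds are derived in Sec.~\ref{sec:bounds}. We conclude in Sec.~\ref{sec:conclusions}. Appendix~\ref{app:roots} collects the properties of the dispersion law. We set $\hbar=c=k_B=1$.

\section{Low-energy effective field theory}
\label{sec:eft}

The background has uniform density and a uniform velocity $0<v<1$ along $x$. The quadratic Lagrangian for the radial fluctuation $\rho$ and the rescaled phase fluctuation $\theta$ is~\cite{BCMT}
\be\label{eq:L}
\mathcal L_2=\frac12\de_\nu\rho\,\de^\nu\rho-\frac12U(x)\rho^2+\frac12\de_\nu\theta\,\de^\nu\theta+a\,\rho\,(\de_t+v\de_x)\theta\,.
\ee
Here $a=2\mu/\sqrt{1-v^2}$, $\mu$ is the chemical potential, and $U(x)=\tilde m^2(x)>0$ is the squared mass of the radial mode. We denote by $U_\pm$ the limits of $U$ at $x\to\pm\infty$, and set $\Delta=U_+-U_-$.

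The non-relativistic theory follows by dropping $(\de_t\rho)^2$ and $(\de_t\theta)^2$ and setting $a=2m$, with $m$ the boson mass. Its field equations are the Bogoliubov--de Gennes equations for a uniform condensate with a modulated coupling, as in~\cite{Carusotto2008,Recati}. To treat both cases together we multiply those two terms by $\eta$, where $\eta=1$ in the relativistic theory and $\eta=0$ in the non-relativistic one. The local sound speed is given by
\be\label{eq:cs}
c_s^2=\frac{U}{\eta U+a^2(1-\eta v^2)}\,,
\ee
so the flow is sonic where $U$ equals $U_s=a^2v^2$.

\subsection{Propagators and flux}

At frequency $\omega$ and transverse momentum $q$, the field equations are $K(\rho,\theta)^T=0$, with
\be\label{eq:K}
K=\begin{pmatrix}Q+U(x)&i\Omega\\-i\Omega&Q\end{pmatrix},\qquad
Q=k^2+q^2-\eta\omega^2\,,\qquad \Omega=a(\omega-vk)\,,
\ee
and $k=-i\de_x$. The retarded propagator is $\cG=K^{-1}$ for $\im\omega>0$. Its entries $D=\cG_{11}$ and $G=\cG_{22}$ are the full radial and phonon propagators. In terms of $D_0=(Q+U)^{-1}$ and $G_0=Q^{-1}$ they obey\footnote{In the preprint of Ref.~\cite{BCMT} the second equation is printed with $G$ in place of $G_0$, which overcounts the diagrams. The form used here is equivalent to $D=D_0+D_0\Omega G\Omega D_0$, which follows from the generating functional of that work.}
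\be\label{eq:dyson}
G=G_0+G_0\,\Omega D_0\Omega\,G\,,\qquad D=D_0+D_0\,\Omega G_0\Omega\,D\,.
\ee
For constant $U=U_\pm$ the solution is
\be\label{eq:Gpm}
\cG_\pm(k)=\frac1{\cP_\pm(k)}\begin{pmatrix}Q&-i\Omega\\ i\Omega&Q+U_\pm\end{pmatrix},\qquad
\cP_\pm=Q(Q+U_\pm)-\Omega^2\,.
\ee
Each $\cP_\pm$ is a monic quartic in $k$ whose roots add up to zero. For $\im\omega>0$, two roots lie in the upper half plane and two in the lower one, see Appendix~\ref{app:roots}. We call these pairs $\cR_\pm^\up$ and $\cR_\pm^\dn$. At real $\omega$ they are defined by continuity, so a real root is of type $\up$ when its group velocity is positive.

For real $\omega$, the field equations imply
\be\label{eq:flux}
\de_x\cJ=2\,(\im U)\,|\rho|^2\,,\qquad
\cJ=2\im\left(\rho^*\de_x\rho+\theta^*\de_x\theta+av\,\rho^*\theta\right).
\ee
Thus the flux $\cJ$ is conserved; complex values of $U$ will be needed in Sec.~\ref{sec:bounds}. The plane wave $(\rho,\theta)=(1,i\Omega/Q)e^{ikx}$ is a solution for constant $U$ when
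\be\label{eq:w}
U=w(k)\,,\qquad w(k)=\frac{\Omega^2}{Q}-Q\,.
\ee
For real $k$ its flux is $\cJ=-w'(k)$.

\subsection{Scattering channels of a sonic horizon}
\label{sec:channels}

A black-hole horizon corresponds to $U_->U_s>U_+$. When discussing its emission we take $q=0$, as appropriate for an elongated trap. Modes of negative norm then exist in a window $0<\omega<\wmax$. In this window there are one complex-conjugate pair of roots upstream and six real roots, ordered as
\be\label{eq:order}
k_1<k_H<k_0<k_C<k_P<k_2\,.
\ee
Their properties, derived in Appendix~\ref{app:roots}, are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
 &$k_1$&$k_H$&$k_0$&$k_C$&$k_P$&$k_2$\\ \hline
root of&$\cP_+$&$\cP_-$&$\cP_-$&$\cP_+$&$\cP_+$&$\cP_+$\\
direction&in&out&in&out&out&in\\
sign of the norm&$+$&$+$&$+$&$+$&$-$&$-$\\
sign of the flux&$-$&$-$&$+$&$+$&$-$&$+$
\end{tabular}
\end{center}
The outgoing modes are the Hawking phonon $H$, its partner $P$, and the companion $C$, which propagates along the flow.

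The amplitudes of waves of unit flux are related by a matrix $S_{oi}$, with $o=H,C,P$ and $i=0,1,2$. By flux conservation $S$ preserves the metric ${\rm diag}(1,1,-1)$. In the incoming vacuum, the number of quanta emitted per unit time in channel $o$ is $n_o\,d\omega/2\pi$, where~\cite{Macher,Recati}
\be\label{eq:ndef}
n_H=|S_{H2}|^2\,,\qquad n_C=|S_{C2}|^2\,,\qquad n_P=n_H+n_C\,.
\ee
Each pair contains one partner, so $n_P$ counts the pairs.

\section{Solving the Dyson-like equations}
\label{sec:dyson}

In this section and the next we take
\be\label{eq:profile}
U(x)=U_-+\Delta f(x)\,,\qquad f(x)=\frac1{1+e^{-x/\ell}}=\frac12\left(1+\tanh\frac x{2\ell}\right),
\ee
with arbitrary $U_\pm>0$ and $\ell>0$. We will often use the function
\be
s(k)=\frac{\sinh\pi\ell k}{\pi\ell}\,,
\ee
which reduces to $k$ for a sharp step. The Fourier transform of $f$ is $-i/s(k-i0)$.

\subsection{The propagators to all orders}

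Let $\im\omega>0$ and $e=(1,0)^T$. Since $K=\cG_-^{-1}+\Delta f\,ee^T$, we have
\be\label{eq:Tmatrix}
\cG=\cG_--\Delta\,\cG_-e\,(1+\Delta fD_-)^{-1}f\,e^T\cG_-\,,\qquad D_-=\frac Q{\cP_-}\,,
\ee
provided that the inverse exists. Using $\cP_+-\cP_-=\Delta Q$, the operator to be inverted is
\be\label{eq:toinvert}
1+\Delta fD_-=(1-f)+f\,\frac{\cP_+}{\cP_-}\,.
\ee
Operators of this form can be inverted by a factorization in a strip~\cite{Cherskii}. We give a direct derivation.

Let $B(k)$ be analytic and bounded in the closed strip $-1/\ell\le\im k\le0$, and write $\tilde B(k)=B(k-i/\ell)$. For a smooth function $\varphi$ of compact support, shifting the contour of the Fourier integral gives $B\,e^{x/\ell}\varphi=e^{x/\ell}\tilde B\varphi$. We replace $\varphi$ by $(1-f)\varphi$, multiply by $1-f$, and use $e^{x/\ell}(1-f)=f$. This gives
\be\label{eq:exchange}
(1-f)\,B\,f=f\,\tilde B\,(1-f)\,,
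\ee
which extends to all square-integrable functions because both sides are bounded. Now define
\be
W[B]=(1-f)B+f\tilde B\,.
\ee
Equation~\eqref{eq:exchange} implies $W[B]f=f\tilde B$ and $W[B](1-f)=(1-f)B$. It follows that
\be\label{eq:product}
W[B_1]\,W[B_2]=W[B_1B_2]\,.
\ee

Suppose that $A$ and $1/A$ are analytic and bounded in the strip, and that
\be\label{eq:difference}
\frac{\tilde A}{A}=\frac{\cP_+}{\cP_-}\,.
\ee
Then the operator~\eqref{eq:toinvert} equals $W[A]A^{-1}$. By Eq.~\eqref{eq:product} it has the bounded inverse $A\,W[1/A]$, and therefore
\be\label{eq:dressed}
(1+\Delta fD_-)^{-1}f=A\,f\,\tilde A^{-1}\,.
\ee

A function with the required properties is
\be\label{eq:A}
A(k)=\frac{F_+(k)}{F_-(k)}\,,\qquad
F_\pm(k)=\frac{\prod_{r\in\cR_\pm^\up}\Gamma\big(i\ell(k-r)\big)}{\prod_{r\in\cR_\pm^\dn}\Gamma\big(1-i\ell(k-r)\big)}\,.
\ee
Indeed, $\Gamma(z+1)=z\Gamma(z)$ gives $\tilde F_\pm=\ell^4\cP_\pm F_\pm$, which implies Eq.~\eqref{eq:difference}. In the strip all the arguments of the Gamma functions have positive real part, so $A$ has no zeros or poles there. To check its behavior at large $|\re k|$, let $\sigma$ be the sum of the roots in $\cR_+^\up$ minus the sum of those in $\cR_-^\up$. The same difference for the $\dn$ roots is $-\sigma$. Stirling's formula then gives $A\sim(i\ell k)^{-i\ell\sigma}(-i\ell k)^{i\ell\sigma}$, which tends to the nonzero constants $e^{\pm\pi\ell\sigma}$.

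Inserting Eq.~\eqref{eq:dressed} in Eq.~\eqref{eq:Tmatrix}, we obtain
\be\label{eq:main}
\boxed{\;\cG(k,k')=2\pi\delta(k-k')\,\cG_-(k)+\frac{i\Delta}{s(k-k'-i0)}\,\frac{A(k)}{A(k'-i/\ell)}\;\cG_-(k)\,ee^T\,\cG_-(k')\;}
\ee
This is our first main result. It gives the radial, phonon and mixed propagators to all orders in momenta and in the modulation. Setting $A=1$ reproduces the first-order insertion of the external field used in Ref.~\cite{BCMT}. All higher orders only multiply that insertion by one form factor on each leg.

We have also shown that $K$ has a bounded inverse for every $\omega$ in the upper half plane and every $q$. Hence the profile~\eqref{eq:profile} has no exponentially growing normalizable mode, for any width and for both black-hole and white-hole flows.

\subsection{Divergence of the perturbative series}
\label{sec:divergence}

We can now test the expansion in the modulation. Consider a black-hole horizon, choose a homogeneous reference value $U_0\in[U_+,U_-]$, and replace $U$ by $U_0+\epsilon\,(U-U_0)$. The physical profile is recovered at $\epsilon=1$. For all $\epsilon$ the profile has the form~\eqref{eq:profile}, with $U_\pm(\epsilon)=U_0+\epsilon(U_\pm-U_0)$. For $k\ne k'$, Eq.~\eqref{eq:main} gives
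\be\label{eq:Dsym}
D(k,k')=\frac{i\epsilon\Delta\,\ell^8\,Q(k)Q(k')}{s(k-k')}\,\frac{F_+(k)\,F_-(k')}{\tilde F_-(k)\,\tilde F_+(k')}\,.
\ee
The terms of the perturbative series are the Taylor coefficients of this expression in $\epsilon$. This holds for $\im\omega>0$, where the series converges for small $\epsilon$. It extends to real $\omega$ because simple roots are analytic in $\omega$ and $\epsilon$.

Fix $q=0$ and $0<\omega<\wmax$. Take real $k\neq k'$ that are zeros neither of $Q$ nor of the reference dispersion law. By Appendix~\ref{app:roots}, there is a single value $U_*(\omega)\in(U_+,U_-)$ at which two roots merge. One of them, $r_\up$, is of type $\up$ and the other, $r_\dn$, is of type $\dn$. We assume $U_0\ne U_*$, which excludes at most one frequency. Then exactly one of $U_\pm(\epsilon)$ crosses $U_*$, at some $\epsilon_*\in(0,1)$, and $r_\up-r_\dn$ vanishes there as $(\epsilon_*-\epsilon)^{1/2}$.

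The function~\eqref{eq:Dsym} is meromorphic in $\epsilon$ along $[0,\epsilon_*)$. A small loop around $\epsilon_*$ exchanges $r_\up$ and $r_\dn$. By the reflection formula of the Gamma function, this multiplies $D(k,k')$ by
\be
\left[\frac{s(k-r_\up)\,s(k'-r_\dn)}{s(k-r_\dn)\,s(k'-r_\up)}\right]^{\pm1}.
\ee
The numerator and denominator differ by $\pm s(k-k')s(r_\up-r_\dn)\neq0$, so the factor is not unity. Thus $\epsilon_*$ is a branch point and the radius of convergence is at most $\epsilon_*<1$. The series at fixed frequency diverges for the physical profile, however small $\Delta$ is and however large $\ell$ is. The singularity marks the opening of the negative-norm channels on one side of the horizon only.

\section{Evaluating the two-point functions}
\label{sec:corr}

We now take $\omega>0$ real and away from thresholds, so that all roots are simple. The incoming momenta $k_i$ are the real elements of $\cR_-^\up$ and $\cR_+^\dn$. The outgoing momenta $k_o$ are the real elements of $\cR_+^\up$ and $\cR_-^\dn$. The polynomials $\cP_+$ and $\cP_-$ have no common root, since $Q$ and $\Omega$ have none. We set $\zeta_j=\pm1$ if $k_j$ is a root of $\cP_\pm$.

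\subsection{Mode functions and scattering amplitudes}

Let $N=QA/\cP_-$, and let $\cC$ be the contour that follows the real axis, passing below the real roots of $\cP_+$ and above those of $\cP_-$. The scattering mode with incoming momentum $k_i$ is
\be\label{eq:modes}
(\rho_i,\theta_i)=(Q\chi_i,\,i\Omega\chi_i)\,,\qquad
\chi_i(x)=\frac{\zeta_i}{N(k_i)}\int_\cC\frac{dk}{2\pi i}\,\frac{A(k)\,e^{ikx}}{\cP_-(k)\,s(k-k_i)}\,.
\ee
This is an exponentially convergent Mellin--Barnes integral, of the same type as those found for dielectrics in~\cite{Trevisan}.

To verify it, note that the second field equation holds identically, while the first is equivalent to $(\cP_-+e^{x/\ell}\cP_+)\chi_i=0$. We use Eq.~\eqref{eq:difference} and $s(k+i/\ell)=-s(k)$. The left-hand side is then proportional to
\be
\left(\int_\cC-\int_{\cC-i/\ell}\right)dk\,\frac{A(k)\,e^{ikx}}{s(k-k_i)}\,.
\ee
The poles of $A$ are at $r+in/\ell$ with $r\in\cR_+^\up$, and at $r-i(n+1)/\ell$ with $r\in\cR_-^\dn$, where $n=0,1,\dots$. None lies between the two contours. The only zero of $s(k-k_i)$ between them is $k_i$ if $k_i\in\cR_-^\up$, and $k_i-i/\ell$ if $k_i\in\cR_+^\dn$. In both cases it is also a zero of $A$. The two integrals therefore cancel.

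The real poles of $N$ are the outgoing momenta. For $x\to\pm\infty$ we shift $\cC$ slightly up or down and collect the residues. We find that $\rho_i$ consists of the incoming wave $e^{ik_ix}$, of exponentially decaying terms, and of outgoing waves $t_{oi}e^{ik_ox}$, with
\be\label{eq:t}
t_{oi}=\frac{\zeta_o\zeta_i\,\operatorname{Res}_{k_o}N}{N(k_i)\,s(k_o-k_i)}\,,\qquad
S_{oi}=\left|\frac{w'(k_o)}{w'(k_i)}\right|^{1/2}t_{oi}\,.
\ee

The moduli of these amplitudes are elementary. For real $y$ one has $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ and $|\Gamma(1-iy)|^2=\pi y/\sinh\pi y$. For real $k$, a complex-conjugate pair of roots $r,r^*$ contributes just $|\ell(k-r)|^{-2}$ to $|F_\pm(k)|^2$. Since $\cP_\pm/Q=U_\pm-w$, we obtain
\be
|N(k)|^2=\frac1{|(U_+-w)(U_--w)|}\left|\frac{\prod_is(k-k_i)}{\prod_os(k-k_o)}\right|.
\ee
As $k$ approaches a real root $k_j$, the first denominator behaves as $|\Delta\,w'(k_j)(k-k_j)|$. The factors $w'$ thus cancel in $S_{oi}$, leaving
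\be\label{eq:Smod}
|S_{oi}|^2=\left|\,\prod_{i'\ne i}\frac{s(k_o-k_{i'})}{s(k_i-k_{i'})}\;\prod_{o'\ne o}\frac{s(k_i-k_{o'})}{s(k_o-k_{o'})}\,\right|.
\ee
Only the propagating momenta appear. This formula holds for any $q$ and $U_\pm$, including the frequencies at which the gapped relativistic branch propagates.

\subsection{Density correlations}

We use the standard quantization in terms of incoming modes~\cite{Macher,Recati}, in which mode $i$ carries the normalization $|2\pi w'(k_i)|^{-1/2}$. In the incoming vacuum of the $1+1$ dimensional system,
\be\label{eq:corr}
\frac12\big\langle\{\rho(t,x),\rho(0,y)\}\big\rangle=\re\int_0^\infty\frac{d\omega}{2\pi}\,e^{-i\omega t}\sum_i\frac{\rho_i(x)\,\rho_i^*(y)}{|w'(k_i)|}\,.
\ee
With the modes~\eqref{eq:modes}, this expression is valid at all positions, including the transition region. The spectral densities of the phonon and mixed correlations follow by replacing $\rho_i$ with $\theta_i$.

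The Hawking signal is the part bilinear in outgoing waves, with $x$ far upstream and $y$ far downstream. For $o\ne H$, flux conservation gives $\sum_iS_{Hi}S_{oi}^*=2S_{H2}S_{o2}^*$ below $\wmax$, and zero above. At equal times the signal is therefore
\be\label{eq:signal}
\re\int_0^{\wmax}\frac{d\omega}{\pi}\sum_{o=P,C}\frac{t_{H2}\,t_{o2}^*}{|w'(k_2)|}\,e^{i(k_Hx-k_oy)}\,,
\ee
with both modulus and phase fixed by Eqs.~\eqref{eq:A} and~\eqref{eq:t}.

\subsection{The Hawking spectrum}

We write $s_{jl}=s(k_j-k_l)$ and mark the spectra of the profile~\eqref{eq:profile} with a superscript $(\ell)$. Equation~\eqref{eq:Smod} gives
\be\label{eq:spectra}
n_H^{(\ell)}=\frac{s_{0H}\,s_{H1}\,s_{2C}\,s_{2P}}{s_{CH}\,s_{PH}\,s_{20}\,s_{21}}\,,\qquad
n_C^{(\ell)}=\frac{s_{C0}\,s_{C1}\,s_{2H}\,s_{2P}}{s_{CH}\,s_{PC}\,s_{20}\,s_{21}}\,.
\ee
To exhibit the thermal factor, define $E_{jl}=1-e^{-2\pi\ell(k_j-k_l)}$ and use the identity $s_{CH}s_{PH}-s_{C0}s_{P0}=s_{0H}\,s(k_P+k_C-k_0-k_H)$. Without approximation, we find
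\be\label{eq:planck}
n_H^{(\ell)}=\frac{\gamma(\omega)\,\Xi(\omega)}{e^{\omega/T(\omega)}-1}\,,
\ee
where
\be
T=\frac{\omega}{2\pi\ell\,(k_P+k_C-k_0-k_H)}\,,\qquad
\gamma=1-\frac{s_{C0}\,s_{P0}}{s_{CH}\,s_{PH}}\,,\qquad
\Xi=\frac{E_{H1}E_{2C}E_{2P}}{E_{20}E_{21}}\,.
\ee
The ordering~\eqref{eq:order} implies $0<\gamma<1$ and
\be
0<1-\Xi<e^{-2\pi\ell(k_H-k_1)}+2e^{-2\pi\ell(k_2-k_P)}\,.
\ee
For a broad horizon $\Xi$ is thus exponentially close to one, and $\gamma$ plays the role of the greybody factor. Near $\wmax$, where $k_2\to k_P$, the factor $\Xi$ cuts off the spectrum.

Known limits provide a check. As $\omega\to0$, $k_2$ and $-k_1$ tend to $p=\sqrt{U_s-U_+}$, so $\Xi\to\tanh\pi\ell p$. To leading order the two small roots on each side solve $U_\pm Q=\Omega^2$, and their sum is $2a^2v\omega/(U_s-U_\pm)$. Hence
\be
2\pi T(0)=\frac{(U_--U_s)(U_s-U_+)}{2a^2v\ell\,|\Delta|}=\left.\frac{|\de_xc_s|}{1-\eta v^2}\right|_{U=U_s}\equiv\kappa\,,
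\ee
which is the surface gravity. The same quadratic equation gives $1-\gamma\to Q(k_0)/Q(k_H)=(c_--v)^2/(c_-+v)^2$, with $c_-$ the upstream sound speed. Therefore
\be\label{eq:lowfreq}
\lim_{\omega\to0}\omega\,n_H^{(\ell)}=\frac{4vc_-}{(v+c_-)^2}\,\frac{\kappa}{2\pi}\,\tanh\pi\ell p\,.
\ee
For $\eta=0$, the greybody factor and this type of crossover are known from the zero-frequency analyses of~\cite{CWKdV,CWBdG}. For $\eta=0$ and $\ell\to0$, Eq.~\eqref{eq:lowfreq} reduces to the result for a sharp step, see Eq.~(3.16) of~\cite{Penalver}.

\section{Bounds for a general inhomogeneous background}
\label{sec:bounds}

We now turn to black-hole profiles for which no closed solution is available. For fixed $U_\pm$ and $\ell\ge0$, consider
\be\label{eq:class}
U(x)=U_-+\Delta\int f(x-x')\,d\nu(x')\,,
\ee
where $\nu$ is any probability measure with a finite first moment. For $\ell=0$, $f$ is the Heaviside function, and Eq.~\eqref{eq:class} describes every monotonic profile with integrable tails, jumps included. For $\ell>0$ it describes any such profile smoothed by the kernel $f'={\rm sech}^2(x/2\ell)/4\ell$, which models a modulation imposed with finite resolution. Superpositions of hyperbolic tangents of this kind appear in Kato's work on positive commutators~\cite{Kato}. We borrow from it the observation that their imaginary part has a definite sign on each side of the real axis, within a strip.

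We will show that, for every profile~\eqref{eq:class} and every $0<\omega<\wmax$,
\be\label{eq:bounds}
\boxed{\;n_P\le n_H^{(\ell)}+n_C^{(\ell)}\,,\qquad n_C\le n_C^{(\ell)}\,,\qquad n_H\le\frac{s_{H1}\,s_{2P}}{s_{PH}\,s_{21}}\;}
\ee
This is our second main result. The first two bounds are optimal, since the profile~\eqref{eq:profile} attains them at all frequencies. The proof constructs a quadratic form that increases along the flow and then inverts it.

\subsection{A monotonic quadratic form}

In terms of $\Psi=(\rho,\theta,\de_x\rho,\de_x\theta)^T$, the field equations read $\de_x\Psi=i\mathsf H(U)\Psi$, where the matrix $\mathsf H$ is affine in $U$. The flux is $\cJ=\Psi^\dagger J\Psi$, with $J$ constant, Hermitian and invertible. Equation~\eqref{eq:flux}, being valid for all $\Psi$ and all complex $U$, says that $J\mathsf H(0)$ is Hermitian and that
\be\label{eq:JH}
\Psi^\dagger J\mathsf H(U)\Psi=\Psi^\dagger J\mathsf H(0)\Psi-U|\rho|^2\,.
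\ee
The eigenvalues of $\mathsf H_\pm=\mathsf H(U_\pm)$ are the roots of $\cP_\pm$. Since $J\mathsf H_\pm$ is Hermitian, two eigenvectors are $J$-orthogonal unless their eigenvalues are complex conjugate.

We need an increasing function $g(k)$ and a Hermitian matrix $\Lambda(x)$ with two properties:
\begin{enumerate}
\item[(i)] $\Psi^\dagger\Lambda\Psi$ is nondecreasing in $x$ for every solution;
\item[(ii)] $\Lambda(x)\to J\,g(\mathsf H_\pm)$ for $x\to\pm\infty$.
\end{enumerate}

For $\ell=0$ we take $g(k)=k$ and $\Lambda=J\mathsf H(U(x))$. The terms containing $\de_x\Psi$ cancel in the variation of $\Psi^\dagger\Lambda\Psi$. By Eq.~\eqref{eq:JH}, what remains is $-|\rho|^2dU\ge0$.

For $\ell>0$, $U$ is analytic in $|\im x|<\pi\ell$, and so are the solutions. Fix $0<\tau<\pi\ell$. For real $x$,
\be
\im f(x-i\tau)=-\frac12\,\frac{\sin(\tau/\ell)}{\cosh(x/\ell)+\cos(\tau/\ell)}<0\,,
\ee
and since $\Delta<0$ we have $\im U(x-i\tau)>0$. Let $Z(x)$ be the matrix that propagates solutions from $x$ to $x-i\tau$, and set $\Lambda=Z^\dagger JZ$. Then $\Psi^\dagger\Lambda\Psi$ is the flux of $\Psi(x-i\tau)$, which solves the field equations with the complex profile $U(x-i\tau)$. Property (i) follows from Eq.~\eqref{eq:flux}. For $x\to\pm\infty$, $U\to U_\pm$ uniformly on the segment from $x$ to $x-i\tau$. Hence $Z\to e^{\tau\mathsf H_\pm}$, and (ii) holds with $g(k)=e^{2\tau k}$.

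\subsection{Inversion of the form}

Choose a real $r$ such that
\be\label{eq:gaps}
r<k_1\qquad\text{or}\qquad k_H<r<k_0\,,
\ee
and set $X=g(r)$, $X_j=g(k_j)$ and $M(x)=\Lambda(x)-XJ$. If $g$ happens to be real at the complex upstream roots, we exclude that single value of $X$. The limits $M_\pm=J[g(\mathsf H_\pm)-X]$ are then invertible.

We compute their signatures in the eigenbases of $\mathsf H_\pm$. A real root contributes the sign of its flux times the sign of $k_j-r$. The complex pair gives an off-diagonal $2\times2$ block, and so contributes one sign of each kind. From the table in Sec.~\ref{sec:channels} we obtain:
\begin{center}
\begin{tabular}{l|c|c}
 &$M_-$: $k_H$, $k_0$, complex pair&$M_+$: $k_1$, $k_C$, $k_P$, $k_2$\\ \hline
$r<k_1$&$-\;+\;+\;-$&$-\;+\;-\;+$\\
$k_H<r<k_0$&$+\;+\;+\;-$&$+\;+\;-\;+$
\end{tabular}
\end{center}
In both cases the signature is the same at the two ends.

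We now use an elementary fact. If $M_a\le M_b$ are invertible Hermitian matrices with the same signature, then $M_a^{-1}\ge M_b^{-1}$. Indeed, along $M_t=M_a+t(M_b-M_a)$ the ordered eigenvalues are nondecreasing and have the same signs at $t=0$ and $t=1$. None of them can vanish, and $\de_tM_t^{-1}=-M_t^{-1}(M_b-M_a)M_t^{-1}\le0$.

Let $x_a$ be far upstream and $x_b$ far downstream, and let $\cT$ propagate solutions from $x_a$ to $x_b$. Property (i) and flux conservation give $M(x_a)\le\cT^\dagger M(x_b)\cT$. By (ii) and Sylvester's law of inertia, the two sides are invertible and have the same signature, so their inverses satisfy the opposite inequality. We evaluate it on the vector $J\Psi(x_a)$ and use $(\cT^\dagger)^{-1}J=J\cT$. The result is
\be\label{eq:Y}
Y(x_b)\ge Y(x_a)\,,\qquad Y(x)=-\Psi^\dagger(x)\,J\,M^{-1}(x)\,J\,\Psi(x)\,.
\ee

To take the limit we use Levinson's theorem~\cite{CL}: if a constant matrix with distinct eigenvalues is perturbed by a matrix integrable on a half line, the linear system has a basis of solutions asymptotic to the unperturbed exponentials. The bounded solutions thus form a space of dimension three. Each of them approaches a sum of propagating waves, whose flux-normalized amplitudes we call $b_j$. Since $-JM_\pm^{-1}J=J[X-g(\mathsf H_\pm)]^{-1}$, each wave contributes its flux divided by $X-X_j$ to $Y(\pm\infty)$. For a bounded solution with $b_0=b_1=0$, Eq.~\eqref{eq:Y} becomes
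\be
\frac{|b_H|^2}{X-X_H}+\frac{|b_C|^2}{X-X_C}-\frac{|b_P|^2}{X-X_P}+\frac{|b_2|^2}{X-X_2}\ge0\,.
\ee
Flux conservation gives $|b_P|^2=|b_H|^2+|b_C|^2+|b_2|^2$. Eliminating $b_P$ and multiplying by $X_P-X>0$, we arrive at
\be\label{eq:ineq}
\frac{X_P-X_H}{X_H-X}\,|b_H|^2+\frac{X_P-X_C}{X_C-X}\,|b_C|^2\le\frac{X_2-X_P}{X_2-X}\,|b_2|^2\,.
\ee

For $r<k_1$ all three coefficients are positive. A bounded solution with no incoming wave then has no outgoing wave either. It vanishes identically, because all four downstream roots are real. The three incoming amplitudes can therefore be chosen freely, and the matrix $S$ exists for every profile~\eqref{eq:class}.

\subsection{The optimal bounds}

We set $b_2=1$, so that $|b_H|^2=n_H$ and $|b_C|^2=n_C$. For $\ell>0$ we let $\tau\to\pi\ell$, so that $X_j=e^{2\pi\ell k_j}$. Writing $X_{jl}=X_j-X_l$ and taking the limits $r\to k_1$ and $r\to k_0$ in Eq.~\eqref{eq:ineq}, we obtain
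\begin{align}
\frac{X_{PH}}{X_{H1}}\,n_H+\frac{X_{PC}}{X_{C1}}\,n_C&\le\frac{X_{2P}}{X_{21}}\,,\label{eq:I1}\\
-\frac{X_{PH}}{X_{0H}}\,n_H+\frac{X_{PC}}{X_{C0}}\,n_C&\le\frac{X_{2P}}{X_{20}}\,.\label{eq:I0}
\end{align}
All the differences that appear here are positive.

The exact spectra~\eqref{eq:spectra} saturate both inequalities. To see this, note that $X_{jl}=2\pi\ell\sqrt{X_jX_l}\,s_{jl}$ for $\ell>0$, and $X_{jl}=s_{jl}$ for $\ell=0$. Each index occurs equally often in the numerators and denominators of Eq.~\eqref{eq:spectra}, so every $s_{jl}$ there can be replaced by $X_{jl}$. Equality in Eqs.~\eqref{eq:I1} and~\eqref{eq:I0} then reduces, respectively, to the algebraic identities
\be
X_{0H}X_{2C}+X_{C0}X_{2H}=X_{CH}X_{20}\,,\qquad
X_{C1}X_{2H}-X_{H1}X_{2C}=X_{CH}X_{21}\,.
\ee

The differences $\delta n_o=n_o-n_o^{(\ell)}$ thus obey Eqs.~\eqref{eq:I1} and~\eqref{eq:I0} with zero on the right-hand side. Adding the two with the positive weights that eliminate $\delta n_H$, we find $\delta n_C\le0$. The first inequality then gives
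\be
\delta n_H+\delta n_C\le\left(1-\frac{X_{PC}\,X_{H1}}{X_{PH}\,X_{C1}}\right)\delta n_C\le0\,,
\ee
because $X_{PC}<X_{PH}$ and $X_{H1}<X_{C1}$. Finally, dropping the term with $n_C$ in Eq.~\eqref{eq:I1} gives the bound on $n_H$. This completes the proof of Eq.~\eqref{eq:bounds}.

Two consequences concern the Hawking channel alone. For $\ell>0$, the third bound can be written as
\be
n_H\le\frac{E_{H1}E_{2P}}{E_{21}}\,\frac1{e^{2\pi\ell(k_P-k_H)}-1}<\frac1{e^{2\pi\ell(k_P-k_H)}-1}\,.
\ee
A finite resolution thus places a Planck-like ceiling on the spectrum, whatever the shape of the horizon. Moreover, for $\eta=0$ and uniform velocity, the matched asymptotic expansions of Ref.~\cite{CWBdG}, Eqs.~(48) and~(57), show that $n_C/n_H$ tends, for $\omega\to0$, to a value that depends only on the asymptotic velocities. Given that result, the bound on $n_P$ implies that Eq.~\eqref{eq:lowfreq} is the largest value of $\lim_{\omega\to0}\omega n_H$ in the class~\eqref{eq:class}. In particular, the step has the highest low-frequency temperature among monotonic horizons. This agrees with the reduction of the emission found in~\cite{Penalver} when a sonic layer is inserted in a step.

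\section{Conclusions}
\label{sec:conclusions}

We have solved the Dyson-like equations of an inhomogeneous superfluid for a hyperbolic-tangent modulation. The double expansion of Ref.~\cite{BCMT} sums to its first-order term multiplied by a ratio of Gamma functions, Eq.~\eqref{eq:main}. The same functions give the density correlations and the Hawking spectrum at any frequency, from the sharp step to the hydrodynamic regime. They also show that the series in the modulation, at fixed frequency, does not converge where the horizon radiates.

The solvable profile controls the others. Among monotonic horizons smoothed over a given length as in Eq.~\eqref{eq:class}, it creates the largest number of pairs at each frequency. The bounds~\eqref{eq:bounds} involve only that length and the asymptotic dispersion laws, so they can be applied without knowing the shape of the horizon.

Our analysis is restricted to the Gaussian theory on a stationary background of uniform density and velocity. It does not cover flows with a varying density, such as the waterfall configuration of the experiments~\cite{Steinhauer,deNova}. We have not determined whether the bound on $n_H$ alone can be lowered to $n_H^{(\ell)}$ at finite frequency. A natural next step is to use the propagators~\eqref{eq:main} and the correlations~\eqref{eq:corr} as internal lines, in order to include phonon interactions while treating the horizon exactly.

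\appendix
\section{Roots of the dispersion law}
\label{app:roots}

Let $\cP=Q(Q+U)-\Omega^2$ with constant $U>0$. We first show that for real $k$ all its zeros in $\omega$ are real. This is immediate for $\eta=0$. For $\eta=1$ and $\lambda=\sqrt{k^2+q^2}>0$, $\cP$ is a quartic in $\omega$. It is positive at large $|\omega|$, negative at $\omega=\pm\lambda$, and positive at $\omega=vk$. It thus has four real zeros, separated by $-\lambda$, $vk$ and $\lambda$. The case $\lambda=0$ follows by continuity.

For $\im\omega>0$, therefore, no root in $k$ is real. The number of roots in each half plane cannot change when $v$ is lowered to zero at fixed $a$. At $v=0$ the polynomial is even in $k$, so this number is two.

The norm density of a plane wave is $\de_\omega w=-\de_\omega\cP/Q$. By the interlacing just found, or directly for $\eta=0$, it has the sign of $\Omega$. The group velocity is $-w'/\de_\omega w$, the ratio of the flux to the norm density.

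Now let $q=0$ and $\omega>0$. From
\be
\de_k\ln\frac{\Omega^2}{Q}=-\frac{2\omega\,(k-\eta v\omega)}{(\omega-vk)\,Q}
\ee
we read off the behavior of $w$ in three intervals.
\begin{itemize}
\item For $k<-\eta\omega$, $w'>0$ and $w$ goes from $-\infty$ to $+\infty$. The equations $w=U_+$ and $w=U_-$ give $k_1<k_H$.
\item For $\eta\omega<k<\omega/v$, $w'<0$ and $w$ goes from $+\infty$ to a negative value. The equations $w=U_-$ and $w=U_+$ give $k_0<k_C$.
\item For $k>\omega/v$, where the norm is negative, $\Omega^2/Q$ increases from $0$ to $U_s$. Here $w$ is negative at both ends, and its supremum $U_*(\omega)$ is below $U_s$.
\end{itemize}
Setting $k=\omega z$, we have $w=a^2(1-vz)^2/(z^2-\eta)-\omega^2(z^2-\eta)$. Hence $U_*$ decreases strictly and continuously with $\omega$, from $U_s$ to $-\infty$. We define $\wmax$ by $U_*(\wmax)=U_+$.

For $\omega<\wmax$, the equation $w=U_+$ has at least two solutions in the third interval. As $\cP_+$ is a quartic, there are exactly two, $k_P<k_2$. They are simple, with $w'(k_P)>0>w'(k_2)$, and no root is left for the interval $|k|<\eta\omega$. Since $w\to-\infty$ at the ends of that interval, $w<U_+$ throughout it.

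It follows that for $U_+\le U<U_*$ there are four simple real roots. At $U=U_*$ the two roots in the third interval, which have opposite group velocities, merge into a double root. For $U>U_*$, and in particular for $U=U_-$, they form a complex-conjugate pair. This proves the ordering~\eqref{eq:order}, the table in Sec.~\ref{sec:channels}, and the properties used in Sec.~\ref{sec:divergence}.

\end{document}
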